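\documentclass[12pt,english]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a total variation estimate]
{A short proof of the total variation estimate
for polynomials in log-concave random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Kosov's bound for the total variation
distance between the distributions of two polynomials in a log-concave
random vector in terms of their $L^2$-distance. Cutting the test function
into two pieces reduces the bound to an elementary estimate on an interval.
The resulting constant is linear in the degree, which is the optimal order.
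\end{abstract}

\noindent
Keywords:
log-concave measure, total variation distance,
distribution of a polynomial, localization, Remez inequality

\noindent
AMS Subject Classification: 60E05, 60E15, 28C20

\section{Introduction}

Two polynomials that are close in $L^2$ with respect to a Gaussian measure
have distributions that are close in total variation. The following
quantitative form of this fact was announced by Davydov and Martynova \cite{DavM}.

\smallskip
{\bf Theorem A.}
{\it
Let $\gamma$ be the standard Gaussian measure on $\mathbb{R}^n$, and let
$f,g$ be polynomials of degree at most $d$, with $g$ non-constant. Then
$$
\|\gamma\circ f^{-1}-\gamma\circ g^{-1}\|_{\rm TV}
\le C(d,g)\|f-g\|_{L^2(\gamma)}^{1/d}.
$$
}

Nourdin and Poly \cite{NP} proved this inequality with the exponent
$1/(2d)$ and a constant controlled by $d$ and the variance of $g$.
Bogachev, Kosov and Zelenov \cite{BKZ} reached the exponent $1/d$ up to a
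logarithm, and Zelenov \cite{Zel} removed the logarithm, with a constant that
depends on the gradient of $g$. Kosov \cite{Kos21} then obtained the exponent
$1/d$ and the right dependence on $g$ together, for all log-concave measures.

\smallskip
{\bf Theorem B.}
{\it
For each $d\ge2$ there is a number $C(d)$ with the following property.
If $\mu$ is a log-concave measure on $\mathbb{R}^n$, $f,g$ are polynomials of
degree at most $d$, and $\sigma_g^2$ is the variance of $g$ under $\mu$, then
$$
\sigma_g^{1/d}\|\mu\circ f^{-1}-\mu\circ g^{-1}\|_{\rm TV}
\le C(d)\|f-g\|_{L^2(\mu)}^{1/d}.
$$
}

The proof in \cite{Kos21}, the only one we know of, first treats isotropic
measures with a constant depending on the dimension. That step uses
Skorohod derivatives, pointwise bounds for isotropic densities, comparison of
moments of polynomials, the Poincar\'e inequality, and a reverse Poincar\'e
inequality. Localization with four constraints then reduces the general case to
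dimension at most four. The recent papers \cite{Kos25} and \cite{KZ}, which
study the regularity of polynomial images of measures, also pass through a
dimension-dependent multidimensional estimate.

Here we prove Theorem B with no such step, and with
$$
C(d)=Cd
$$
for an absolute constant $C$ (Theorem \ref{main}). The order $d$ is optimal.
It was obtained in \cite{Kos25} for a related bound, with the exponent $1/(d+1)$
and the Kantorovich distance, but we have not found it in the literature for
Theorem B.

The obstacle to localizing directly to a segment is that $g$ may be almost
constant on that segment, so that the variance is lost. We therefore do not try
to preserve the variance. Suppose that there is a set $E$ of measure greater than
$1/8$ on which $f-g$ is small and $g$ stays far from the support of the test
function $\varphi$. The inequality $\mu(E)>1/8$ is a single linear
constraint, so it survives localization to a segment. On an interval that meets
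$E$, either $g$ varies by a definite amount, or $\varphi(f)$ and $\varphi(g)$
both vanish. Finally, any test function is a sum of two for which such a set
exists: cut it near the median of $g$.

This splitting and the choice of the constraint are the new points, and the other
devices are known. Identity \eqref{identity} is the one used in
\cite{NP}, \cite{BKZ}, \cite{Zel}, and \cite{Kos21}. Treating small and large
values of $g'$ separately is the classical argument of van der Corput, applied to
image measures in \cite{Kos25}. Localization followed by a one-dimensional
Remez-type inequality is the method of \cite{CarWr} and \cite{NSV}.

\section{Preliminaries}

A Borel probability measure $\mu$ on $\mathbb{R}^n$ is log-concave if
$\mu(tA+(1-t)B)\ge\mu(A)^t\mu(B)^{1-t}$ for all compact sets $A,B$ and all
$t\in(0,1)$. Such a measure has finite moments of all orders. On the real line it
is either a point mass or has a log-concave density (see \cite{Bor}), which we
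take to be upper semicontinuous, so that it attains its maximum.

We write $\|\cdot\|_2$ for the norm of $L^2(\mu)$, $\sigma_g^2$ for the variance
of $g$ under $\mu$, $I_E$ for the indicator of a set $E$, and $|S|$ for the
Lebesgue measure of $S\subset\mathbb{R}$. By a {\it test function} we mean a
continuous function $\varphi\colon\mathbb{R}\to[-1,1]$. Thus
$$
\|\mu\circ f^{-1}-\mu\circ g^{-1}\|_{\rm TV}
=\sup_\varphi\int\bigl(\varphi(f)-\varphi(g)\bigr)\,d\mu,
$$
where the supremum is over all test functions.

The proof relies on three standard results. The first is the Remez inequality.

\begin{theorem}[{see \cite[Section 5.1]{BE}}]\label{remez}
Let $J\subset\mathbb{R}$ be a compact interval and let $S\subset J$ be
measurable, $|S|>0$. Every polynomial $p$ of degree at most $k$ satisfies
$$
\max_J|p|\le\bigl(4|J|/|S|\bigr)^k\sup_S|p|.
$$
\end{theorem}

The second is the Lov\'asz--Simonovits localization lemma \cite{LS}, in its
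form for log-concave measures.

\begin{theorem}[{see \cite{FrGue} and \cite[Theorem 1.2]{BM}}]\label{loc}
Let $\mu$ be a log-concave measure on $\mathbb{R}^n$ and let $u,v$ be bounded
lower semicontinuous functions with $\int u\,d\mu>0$ and $\int v\,d\mu>0$. Then
$\int u\,d\nu>0$ and $\int v\,d\nu>0$ for some log-concave probability measure
$\nu$ supported on a segment (possibly a single point).
\end{theorem}

The third is the Carbery--Wright inequality. We use it once, to see that $g$ is
not concentrated near its median.

\begin{theorem}[{\cite[Theorem 8]{CarWr}, see also \cite{NSV}}]\label{cw}
There is an absolute constant $c>0$ such that
$$
\|p\|_2^{1/d}\,\mu(|p|\le t)\le cd\,t^{1/d}
$$
whenever $\mu$ is a log-concave measure on $\mathbb{R}^n$, $p$ is a polynomial of
degree at most $d$, and $t>0$.
\end{theorem}

\section{Total variation distance estimate}

Throughout this section $d\ge1$, and $f,g$ are polynomials of degree at most $d$.
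Given a test function $\varphi$, we put
$$
h:=f-g,\qquad \psi:=\varphi(f)-\varphi(g).
$$
We begin with Lebesgue measure on an interval.

\begin{lemma}\label{interval}
Let $n=1$, let $\varphi$ be a test function, and let $J$ be a compact interval.
Suppose that $|h|\le M$ on $J$, where $M>0$, and that
$\dist(g(t_0),\supp\varphi)\ge1$ for some $t_0\in J$. Then, for every interval
$I\subset J$,
$$
\Bigl|\int_I\psi\,dt\Bigr|\le 100\,|J|\,M^{1/d}.
$$
\end{lemma}

\begin{proof}
After rescaling, $J=[0,1]$. Since $|\psi|\le2$, we may assume that $M<1/2$.
If $|g'|\le1/2$ on $J$, then $f$ and $g$ stay at distance less than $1$ from
$g(t_0)$, and $\psi=0$ on $J$. So assume that $\max_J|g'|>1/2$, and set
$$
\tau:=(d^2M)^{1/d},\qquad \varepsilon:=\tfrac12\tau^{d-1},\qquad
S:=\{t\in J\colon |g'(t)|\le\varepsilon\}.
$$
Theorem \ref{remez}, applied to $g'$, gives $|S|\le4\tau$ (if $d=1$, then $S$ is
empty). Hence $I\cap S$ contributes at most $8\tau$ to the integral.

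If $\Phi$ is a primitive of $\varphi$, then
\begin{equation}\label{identity}
g'\psi=\bigl(\Phi(f)-\Phi(g)\bigr)'-h'\varphi(f).
\end{equation}
On $J$ we have $|\Phi(f)-\Phi(g)|\le M$. Also $\int_J|h'|\,dt\le2dM$, because $J$
splits into at most $d$ intervals on which $h$ is monotone. Therefore
\begin{equation}\label{sub}
\Bigl|\int_\alpha^\beta g'\psi\,dt\Bigr|\le 2M+2dM\le4dM
\quad\text{for all } [\alpha,\beta]\subset J.
\end{equation}
Cutting at the points where $g'=\pm\varepsilon$ or $g''$ changes sign, we divide
$I\setminus S$ into at most $3d$ intervals. On each of them $1/g'$ is monotone,
has constant sign, and is at most $1/\varepsilon$ in absolute value. By the second
mean value theorem and \eqref{sub}, the integral of $\psi=(1/g')\cdot g'\psi$ over
each of them is at most $4dM/\varepsilon$ in absolute value. Altogether,
$$
\Bigl|\int_I\psi\,dt\Bigr|\le 8\tau+12d^2M/\varepsilon=32\tau\le100M^{1/d},
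$$
since $d^{2/d}\le e^{2/e}<3$.
\end{proof}

Next we pass to log-concave measures, still keeping $g$ away from the support of
$\varphi$ on part of the space.

\begin{lemma}\label{key}
There is an absolute constant $C_0$ with the following property. Let $\mu$ be a
log-concave measure on $\mathbb{R}^n$, let $\varphi$ be a test function, and let
$\delta,r>0$. Suppose that $E$ is an open set with $\mu(E)>1/8$ such that
$$
|h|\le\delta\quad\text{and}\quad \dist(g,\supp\varphi)\ge r\quad\text{on } E.
$$
Then
\begin{equation}\label{keyest}
\int\psi\,d\mu\le C_0(\delta/r)^{1/d}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $f,g,\varphi,\delta$ by $f/r,\,g/r,\,\varphi(r\,\cdot),\,\delta/r$, we
may assume that $r=1$. We will have $C_0\ge2$, so we may also assume that
$\delta<1$. Then $\psi=0$ on $E$, which settles the case of a point mass.

Let $n=1$ and let $\mu$ have density $\rho$. By an affine change of variable we
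arrange that $\rho(0)=\max\rho=1$. Since $\rho$ is monotone on each half-line and
has integral $1$, we have $\rho(\pm2)\le1/2$, and log-concavity gives
$$
\rho(t)\le2^{-|t|/2}\quad\text{for } |t|\ge2.
$$
In particular, $\mu(|t|>14)<1/16$. As $\rho\le1$, the set $S:=E\cap[-14,14]$
satisfies $|S|\ge\mu(S)>1/16$. Moreover, for $s\in(0,1)$, the interval
$\{\rho>s\}$ and the set $S$ both lie in
$$
J_s:=[-R_s,R_s],\qquad R_s:=14+2\log_2(1/s).
$$
By Theorem \ref{remez}, $|h|\le(64|J_s|)^d\delta$ on $J_s$. Fubini's theorem and
Lemma \ref{interval}, with any $t_0\in S$, now give
$$
\int\psi\,d\mu=\int_0^1\int_{\{\rho>s\}}\psi\,dt\,ds\le C_0\delta^{1/d},
\qquad C_0:=6400\int_0^1|J_s|^2\,ds<\infty.
$$

Now let $n$ be arbitrary. If \eqref{keyest} fails, then Theorem \ref{loc} applies
to $u=I_E-1/8$ and $v=\psi-C_0\delta^{1/d}$. It yields a log-concave measure
$\nu$ on a line with $\nu(E)>1/8$ and $\int\psi\,d\nu>C_0\delta^{1/d}$. On this
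line $f$ and $g$ are polynomials of degree at most $d$, so we have a contradiction
with the case $n=1$.
\end{proof}

It remains to cut an arbitrary test function into two pieces covered by
Lemma \ref{key}.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $n,d\in\mathbb{N}$, all
log-concave measures $\mu$ on $\mathbb{R}^n$, and all polynomials $f,g$ of degree
at most $d$,
\begin{equation}\label{mainest}
\sigma_g^{1/d}\|\mu\circ f^{-1}-\mu\circ g^{-1}\|_{\rm TV}
\le Cd\,\|f-g\|_2^{1/d}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\sigma_g>0$ and $\|h\|_2>0$. Let $m$ be a median of $g$, and set
$$
\delta:=3\|h\|_2,\qquad r:=\tfrac12(4cd)^{-d}\sigma_g,
$$
with $c$ from Theorem \ref{cw}. Since $\|g-m\|_2\ge\sigma_g$, that theorem gives
$\mu(|g-m|\le2r)\le1/4$. By Chebyshev's inequality, $\mu(|h|\ge\delta)\le1/9$.
Hence each of the open sets
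$$
E_1:=\{g>m+2r,\ |h|<\delta\},\qquad E_2:=\{g<m-2r,\ |h|<\delta\}
$$
has measure at least $\frac12-\frac14-\frac19>\frac18$.

Take a continuous function $\chi\colon\mathbb{R}\to[0,1]$ equal to $1$ on
$(-\infty,m-r]$ and to $0$ on $[m+r,\infty)$. Any test function $\varphi$ is the
sum of the test functions $\varphi_1:=\chi\varphi$ and
$\varphi_2:=(1-\chi)\varphi$, and $\dist(g,\supp\varphi_j)\ge r$ on $E_j$ for
$j=1,2$. Applying Lemma \ref{key} to each pair $\varphi_j,E_j$ and adding, we get
$$
\int\bigl(\varphi(f)-\varphi(g)\bigr)\,d\mu\le2C_0(\delta/r)^{1/d}
=8cC_0d\,\bigl(6\|h\|_2/\sigma_g\bigr)^{1/d}.
$$
This is \eqref{mainest} with $C=48cC_0$.
\end{proof}

The factor $d$ cannot be improved. Let $\mu$ have density $e^{-t}$ on
$[0,\infty)$, and let $g(t)=t^d$ and $f=g+1$. Then $\|f-g\|_2=1$, while
$$
\|\mu\circ f^{-1}-\mu\circ g^{-1}\|_{\rm TV}\ge2\mu(g<1)=2(1-e^{-1})>1
$$
and $\sigma_g^2=(2d)!-(d!)^2\ge(d!)^2$. So the constant in Theorem B is at least
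$(d!)^{1/d}\ge d/e$.

\vskip .1in

As in \cite{Kos21}, the estimate extends to infinite dimensions. A Radon
probability measure $\mu$ on a locally convex space $X$ is log-concave if all its
images under continuous linear maps to finite-dimensional spaces are log-concave.
Let $\mathcal{P}^d(\mu)$ be the $L^2(\mu)$-closure of the set of polynomials of
degree at most $d$ in finitely many continuous linear functionals.

\begin{corollary}
Inequality \eqref{mainest} holds for every log-concave measure $\mu$ on a locally
convex space and all $f,g\in\mathcal{P}^d(\mu)$.
\end{corollary}

\begin{proof}
Choose such polynomials $f_k,g_k$ with $f_k\to f$ and $g_k\to g$ in $L^2(\mu)$.
For each $k$ they depend on finitely many functionals, whose joint distribution
is log-concave. By Theorem \ref{main}, every test function $\varphi$ satisfies
$$
\sigma_{g_k}^{1/d}\int\bigl(\varphi(f_k)-\varphi(g_k)\bigr)\,d\mu
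\le Cd\,\|f_k-g_k\|_2^{1/d}.
$$
Let $k\to\infty$ and take the supremum over $\varphi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} Bobkov, S. G., Melbourne, J.:
Hyperbolic measures on infinite dimensional spaces.
Probab. Surv. 13, 57--88 (2016); arXiv:1405.2961

\bibitem{BKZ} Bogachev, V. I., Kosov, E. D., Zelenov, G. I.:
Fractional smoothness of distributions of polynomials and a fractional analog of
the Hardy--Landau--Littlewood inequality.
Trans. Amer. Math. Soc. 370(6), 4401--4432 (2018)

\bibitem{Bor} Borell, C.:
Convex measures on locally convex spaces.
Ark. Mat. 12, 239--252 (1974)

\bibitem{BE} Borwein, P., Erd\'elyi, T.:
Polynomials and polynomial inequalities.
Springer, New York (1995)

\bibitem{CarWr} Carbery, A., Wright, J.:
Distributional and $L^q$ norm inequalities for polynomials over convex bodies in
$\mathbb{R}^n$. Math. Res. Lett. 8(3), 233--248 (2001)

\bibitem{DavM} Davydov, Y. A., Martynova, G. V.:
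Limit behavior of multiple stochastic integral.
In: Statistics and Control of Random Processes, pp.~55--57. Nauka, Moscow (1987)

\bibitem{FrGue} Fradelizi, M., Gu\'edon, O.:
The extreme points of subsets of $s$-concave probabilities and a geometric
localization theorem. Discrete Comput. Geom. 31(2), 327--335 (2004)

\bibitem{Kos21} Kosov, E. D.:
Total variation distance estimates via $L^2$-norm for polynomials in log-concave
random vectors. arXiv:1812.02411 (2018)

\bibitem{Kos25} Kosov, E.:
Oscillatory integrals with polynomial phase and regularity of distributions.
arXiv:2511.02679 (2025)

\bibitem{KZ} Kosov, E., Zhukova, A.:
Nondegeneracy and regularity of polynomial pushforwards.
arXiv:2608.01516 (2026)

\bibitem{LS} Lov\'asz, L., Simonovits, M.:
Random walks in a convex body and an improved volume algorithm.
Random Structures Algorithms 4(4), 359--412 (1993)

\bibitem{NSV} Nazarov, F., Sodin, M., Volberg, A.:
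The geometric Kannan--Lov\'asz--Simonovits lemma, dimension-free estimates for the
distribution of the values of polynomials, and the distribution of the zeros of
random analytic functions. St. Petersburg Math. J. 14(2), 351--366 (2003)

\bibitem{NP} Nourdin, I., Poly, G.:
Convergence in total variation on Wiener chaos.
Stochastic Process. Appl. 123(2), 651--674 (2013)

\bibitem{Zel} Zelenov, G. I.:
On distances between distribution of polynomials.
Theory Stoch. Process. 38(2), 79--85 (2017)

\end{thebibliography}
\end{document}
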